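\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dk}{d_{\mathrm K}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemmaL}{Lemma}
\renewcommand{\thelemmaL}{\Alph{lemmaL}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Moment criteria for Gaussian limits\\ in sums of Wiener chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
On a single Wiener chaos, four moments decide whether a sequence is asymptotically Gaussian. We show that for Gaussian polynomials of degree three or more, no finite number of moments does so. For every $k$, there is a non-Gaussian cubic polynomial in $k+2$ Gaussian variables whose first $k$ moments are those of a standard normal variable. We determine the size of this failure up to a logarithm in the exponent: for each degree $d\ge3$, the largest total variation distance compatible with $k$ Gaussian moments lies between $k^{-Ck}$ and $Ce^{-ck}$, with no restriction on the dimension. For the sum of two chaoses of orders $p<q\le3p$, we prove that a finite moment criterion exists if and only if $q-p$ is odd. The proof of this last result uses an elementary form of a principle from the theory of graph-indexed $U$-statistics: connected graphs of any size give Gaussian variables, and their disjoint unions give Wick products. As consequences, we classify all intervals of chaos orders and show that de Jong's theorem has no finite-moment extension to mixed degrees.
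\end{abstract}

\section{Introduction}

A Gaussian polynomial of degree at most $d$ is a random variable
\[
F=F_0+F_1+\dots+F_d,
\]
where $F_q$ lies in the $q$-th Wiener chaos. The number of underlying Gaussian variables is arbitrary. These are the laws that appear as limits of degenerate $U$-statistics and of subgraph counts.

When a single order is present, the fourth moment theorem of Nualart and Peccati (2005) reduces the method of moments to two conditions: a sequence is asymptotically standard normal once its second and fourth moments tend to $1$ and $3$. With several orders, this is known to fail. For instance, $Z+a(Z^3-3Z)$ has a vanishing fourth cumulant for some $a$ close to $-1/4$.

It is natural to expect that a larger number of moments, depending only on $d$, restores the criterion. This is true if the number of variables is also bounded, by Hilbert's basis theorem. The strength of the fourth moment theorem, however, is that it ignores the dimension. This paper settles the dimension-free question and measures what a given number of moments can certify.

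\subsection{Contributions}

\paragraph{Main result: No finite moment theorem.}
For every $k$, we construct a cubic polynomial that has exactly the first $k$ standard normal moments and is at Kolmogorov distance at least $k^{-Ck}$ from the standard normal law (Thm.~\ref{thm:cubic}). Degree three is the smallest for which this can happen.

\paragraph{An exponential moment theorem.}
Conversely, a polynomial of degree $d$ with $k$ Gaussian moments is within $Ce^{-ck}$ of the normal law in total variation, where $c$ and $C$ depend only on $d$ (Thm.~\ref{thm:upper}). For arbitrary laws, $k$ moments give an accuracy of order $k^{-1/2}$ in Kolmogorov distance and none in total variation, as Gauss--Hermite quadrature shows. For polynomials, the number of moments needed to certify accuracy $\delta$ is thus of order $\log(1/\delta)$, up to a factor $\log\log(1/\delta)$.

\paragraph{The boundary for prescribed orders.}
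Two orders already suffice for every finite criterion to fail. This happens whenever $p<q\le3p$ have the same parity (Thm.~\ref{thm:pairs}). Table~\ref{tab} gives the resulting picture.

\paragraph{What remains open.}
We do not close the factor $\log k$ between the two exponents. We also do not decide the case of two orders of the same parity with $q>3p$, such as $\{1,5\}$.

\begin{table}[ht]
\centering\small
\caption{Number of moments that characterize Gaussian convergence.}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Orders present & Moments & Reference\\
\midrule
$\{p\}$ & four & Nualart and Peccati (2005)\\
$\{p,q\}$, $q-p$ odd & four & Basse-O'Connor et al.\ (2025)\\
$\{p,q\}$, $q-p$ even, $p<q\le3p$ & no finite number & Theorem~\ref{thm:pairs}\\
$\{p,p+1,\dots,q\}$, $q\ge p+2$ & no finite number & Corollary~\ref{cor:class}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Relation to earlier work}

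The closest result is due to Basse-O'Connor, Kramer-Bang and Svendsen (2025), who extended the fourth moment theorem to two chaoses of opposite parities. It supplies the positive half of our classification. Azmoodeh, Malicet, Mijoule and Poly (2016) showed that, on one chaos, any higher even moment can replace the fourth. Peccati and Tudor (2005) treated vectors of multiple integrals, but their criterion uses the moments of each $F_q$, which the law of $F$ does not provide. We know of no earlier result that proves or excludes a finite moment criterion for polynomials of degree three.

Le Minh (2026) decomposes $U$-statistics of exchangeable arrays into projections indexed by graphs, following Janson and Nowicki (1991). There, the size of a graph and the order of its limiting chaos are separate parameters: the latter is the number of connected components. For Theorem~\ref{thm:pairs}, we use a similar separation to give each Gaussian variable a degree of our choice, which reduces a question on chaoses of high order to explicit computations in a few variables. Lemma~\ref{lem:lift} is the elementary form that we need, and we do not claim it as new. It goes back to Rubin and Vitale (1980); see Assaad (2026) on the representation and realization of weak limits of multiple integrals.

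Le Minh (2026) also proves that a Gaussian limit forces the disconnected projections to vanish, under a compactness assumption, because a chaos of order at least two has heavy tails. Theorem~\ref{thm:upper} is a quantitative counterpart, in which one high moment bounds the Hessian. Its first step uses the shift argument behind moment estimates for Gaussian chaoses (Arcones and Gin\'e, 1993; Lata{\l}a, 2006). The link between near-normality and smoothness of the law was established by Herry, Malicet and Poly (2024).

\subsection{Outline}
Section~\ref{sec:frame} sets up the tools, Section~\ref{sec:main} states the results, and Section~\ref{sec:app} gives two applications. All proofs are in the supplementary material that follows the references.

\subsection{Notation and convention}
$N$ is a standard normal variable, with density $\varphi$, and $\gamma_n$ is the standard Gaussian measure on $\R^n$. We write $\dtv$ and $\dk$ for the total variation and Kolmogorov distances, $\kappa_j$ for the $j$-th cumulant, and $H_j$ for the monic Hermite polynomials, so that $H_2(x)=x^2-1$. The coefficient of $t^j$ in a formal series $f$ is $[t^j]f$.

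\section{Framework and preliminaries}\label{sec:frame}

\subsection{Chaoses and moment theorems}

Let $\mathcal H_q$ be the $q$-th Wiener chaos of an infinite sequence of independent standard normal coordinates, and let $\mathcal P_d=\mathcal H_0\oplus\dots\oplus\mathcal H_d$. For a finite set $\Q$ of positive integers, put $V_\Q=\bigoplus_{q\in\Q}\mathcal H_q$. We write $V_\Q^0$ for the elements that depend on finitely many coordinates.

\begin{definition}
A \emph{$k$-moment theorem} holds on $V_\Q$ if every sequence in $V_\Q$ whose first $k$ moments converge to those of $N$ converges in law to $N$. A \emph{finite moment theorem} holds if this is the case for some $k$.
\end{definition}

A single non-Gaussian element with $k$ Gaussian moments refutes the $k$-moment theorem. We use the following known results.

\begin{lemmaL}[Nualart and Peccati, 2005; Basse-O'Connor et al., 2025]\label{lem:A}
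If $\Q$ contains at most one odd and at most one even integer, then a $4$-moment theorem holds on $V_\Q$.
\end{lemmaL}

\begin{lemmaL}[Janson, 1997, Thm.~5.10; Maurey, 1991]\label{lem:B}
For $F\in\mathcal P_d$ and $r\ge2$, $\|F\|_r\le(r-1)^{d/2}\|F\|_2$. For Borel sets $A,B\subseteq\R^n$ at distance at least $r$, $\gamma_n(A)\gamma_n(B)\le e^{-r^2/4}$.
\end{lemmaL}

\subsection{Weighted polynomials and connected components}

Give independent standard normal variables $Z_1,\dots,Z_n$ integer \emph{weights} $w_1,\dots,w_n\ge1$. A \emph{weighted polynomial with orders in $\Q$} is a linear combination of products $\prod_iH_{\alpha_i}(Z_i)$ with $\sum_i\alpha_iw_i\in\Q$.

A variable of weight $w$ stands for a normalized sum over copies of a connected graph with $w$ edges. Its Hermite polynomials stand for sums over disjoint unions of such copies. In the next lemma, the \emph{influence} of a coordinate is the sum of the squared coefficients of the monomials containing it.

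\begin{lemma}\label{lem:lift}
Let $\xi$ be centered, with variance one and all moments finite. Let $P$ be a weighted polynomial with orders in $\Q$. There are multilinear polynomials $F_L$ in independent copies of $\xi$, whose monomials have degrees in $\Q$ and whose influences are $O(1/L)$, such that $F_L\to P$ in law and in all moments. If $\xi$ is standard normal, then $F_L\in V_\Q^0$.
\end{lemma}

\subsection{Formal cumulant series}

Let $A(t,Z)$ be a polynomial in $t$ and in a standard Gaussian vector $Z$, with $A(0,\cdot)=0$. Define the formal power series
\[
\Lambda[A]:=\log\E\exp A(t,Z).
\]
In particular, $\kappa_j(P)=j!\,[t^j]\Lambda[tP]$. A variable with a large linear coefficient can be replaced by a power of $t$.

\begin{lemma}\label{lem:tilt}
Let $X$ be standard normal and independent of $Z$, and let $A(t,x,Z)$ be a polynomial vanishing at $t=0$. For $m\ge1$ and $k\ne2m$,
\[
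\lim_{\varepsilon\to0}\,[t^k]\,\Lambda\big[t^mX/\varepsilon+A(t,\varepsilon X,Z)\big]=[t^k]\,\Lambda\big[A(t,t^m,Z)\big].
\]
\end{lemma}

\begin{example}[A negative cumulant]\label{ex:neg}
Let $P=X/\varepsilon-\varepsilon XH_2(Z)$. For $j\ge2$, Lemma~\ref{lem:tilt} gives
\[
[t^{2j}]\Lambda[tP]\longrightarrow[t^{2j}]\Lambda[-t^2H_2(Z)]=\frac{(-2)^j}{2j}.
\]
Hence, for each $k\ge6$ with $k\equiv2\pmod4$, we have $\kappa_k(P)<0$ when $\varepsilon$ is small.
\end{example}

\section{Moment criteria and their boundary}\label{sec:main}

\subsection{Polynomials of bounded degree}

\paragraph{Main theorem: Cubic polynomials.}
The following result is proved in Section~\ref{S:cubic}.

\begin{theorem}\label{thm:cubic}
Let $k\ge3$, $M=k+1$ and $\varepsilon=1/(40M^4)$. Let $(X,Z)$ be standard Gaussian in $\R\times\R^M$. There is a real $M\times M$ matrix $S$ such that
\begin{equation}\label{eq:cubic}
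F=X\Big(1-\frac{\varepsilon^2}2|SZ|^2\Big)+\varepsilon\langle Z,SZ\rangle
\end{equation}
satisfies $\E F^j=\E N^j$ for all $j\le k$, and $\dk(F,N)\ge k^{-Ck}$, where $C$ is an absolute constant.
\end{theorem}

The matrix $S$ is a companion matrix. To leading order, the cumulants of order at least three of $F$ are multiples of the traces of the powers of $S$. Since $S$ is not symmetric, these traces can be prescribed freely. A quadratic form only sees the symmetric part of its matrix, and does not have this freedom.

\paragraph{What $k$ moments certify.}
Put
\[
\Delta_k(F):=\max_{1\le j\le k}\frac{|\E F^j-\E N^j|}{\sqrt{j!}}.
\]
The converse bound is proved in Section~\ref{S:upper}.

\begin{theorem}\label{thm:upper}
For every $d\ge1$, there are $c,C>0$, depending only on $d$, such that for every $F\in\mathcal P_d$ and every even $k\ge4$,
\[
\dtv(F,N)\le C\big(e^{-ck}+e^k\Delta_k(F)\big).
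\]
\end{theorem}

Lemma~\ref{lem:A} and Theorems~\ref{thm:cubic} and~\ref{thm:upper} give the following at once.

\begin{corollary}
For $k\ge4$, let $\delta_d(k)$ be the supremum of $\dtv(F,N)$ over $F\in\mathcal P_d$ with $\Delta_k(F)=0$. Then $\delta_d(k)=0$ for $d\le2$. For $d\ge3$, with constants depending only on $d$,
\[
k^{-Ck}\le\delta_d(k)\le Ce^{-ck}.
\]
\end{corollary}

\subsection{Prescribed orders}

The polynomial \eqref{eq:cubic} uses the orders $1$, $2$ and $3$. For other sets of orders, we reduce the problem to a sign condition:
\begin{description}
\item[(N)] For every even $k\ge4$, some $F\in V_\Q^0$ has $\kappa_k(F)<0$.
\end{description}
Let $J_k$ be the set of $j\in\{3,\dots,k\}$ such that $\kappa_j$ does not vanish identically on $V_\Q^0$. The next two results are proved in Section~\ref{S:pairs}.

\begin{proposition}\label{prop:onto}
Assume (N). For every $k\ge4$, the map $F\mapsto(\kappa_j(F))_{j\in J_k}$ sends $V_\Q^0$ onto $\R^{J_k}$.
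\end{proposition}

\begin{theorem}\label{thm:pairs}
Let $1\le p<q\le3p$, with $q-p$ even. Then $\{p,q\}$ satisfies (N). Consequently, for every $k$, some non-Gaussian element of $\mathcal H_p\oplus\mathcal H_q$ has the first $k$ moments of $N$.
\end{theorem}

\begin{corollary}\label{cor:class}
Suppose that $\Q$ is an interval of integers, or that $\max\Q\le3\min\Q$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] a finite moment theorem holds on $V_\Q$;
\item[(b)] a $4$-moment theorem holds on $V_\Q$;
\item[(c)] no two elements of $\Q$ have the same parity.
\end{enumerate}
\end{corollary}

Indeed, (c) implies (b) by Lemma~\ref{lem:A}, and (b) implies (a). If (c) fails, then $\Q$ contains a pair covered by Theorem~\ref{thm:pairs}; for an interval, take $\{p,p+2\}$.

\section{Statistics of independent variables and of arrays}\label{sec:app}

For a homogeneous multilinear form with vanishing influences, the fourth moment controls normality (de Jong, 1990). Applying Lemma~\ref{lem:lift}, with all weights equal to one, to the elements of $V^0_{\{p,q\}}$ constructed in the proof of Theorem~\ref{thm:pairs} shows that this does not extend to two degrees.

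\begin{corollary}
Let $\xi$ be as in Lemma~\ref{lem:lift}, let $p,q$ be as in Theorem~\ref{thm:pairs}, and let $k\ge4$. There are multilinear polynomials in independent copies of $\xi$, with monomials of degrees $p$ and $q$ only and vanishing influences, whose first $k$ moments converge to those of $N$ and whose limit law is not Gaussian.
\end{corollary}

For $U$-statistics of row-column exchangeable arrays, Le Minh (2026) characterizes Gaussian limits by the share of the variance carried by disconnected graphs. The following result, proved in Section~\ref{S:array}, shows that finitely many moments cannot take the place of this share when the law varies with the size of the array.

\begin{corollary}\label{cor:array}
For every $k\ge3$, there is a sequence of $U$-statistics of dissociated row-column exchangeable arrays, with a kernel on two rows and one column, whose first $k$ moments converge to those of $N$ and whose limit law is not Gaussian. Their normalized graph projections do not depend on the size of the array.
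\end{corollary}

\section*{References}
\begingroup\small\parindent0pt\parskip2pt
Arcones, M. A. and Gin\'e, E. (1993). On decoupling, series expansions, and tail behavior of chaos processes. \emph{J. Theoret. Probab.} 6, 101--122.

Assaad, O. J. (2026). Weak limits of multiple Wiener integrals: representation, extraction, and realization. arXiv:2608.12492.

Azmoodeh, E., Malicet, D., Mijoule, G. and Poly, G. (2016). Generalization of the Nualart--Peccati criterion. \emph{Ann. Probab.} 44, 924--954.

Basse-O'Connor, A., Kramer-Bang, D. and Svendsen, C. (2025). Fourth-moment theorems for sums of multiple integrals. arXiv:2502.03596.

de Jong, P. (1990). A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.} 34, 275--289.

Herry, R., Malicet, D. and Poly, G. (2024). Superconvergence phenomenon in Wiener chaoses. \emph{Ann. Probab.} 52, 1162--1200.

Janson, S. (1997). \emph{Gaussian Hilbert Spaces}. Cambridge University Press.

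Janson, S. and Nowicki, K. (1991). The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90, 341--375.

Lata{\l}a, R. (2006). Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.} 34, 2315--2331.

Le Minh, T. (2026). Uniform inference for $U$-statistics of exchangeable arrays under degeneracy. arXiv preprint, November 2026.

Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} 1, 188--197.

Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33, 177--193.

Peccati, G. and Tudor, C. A. (2005). Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, 247--262.

Rubin, H. and Vitale, R. A. (1980). Asymptotic distribution of symmetric statistics. \emph{Ann. Statist.} 8, 165--170.
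\endgroup

\section*{Supplementary material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\numberwithin{theorem}{section}

\section{Weighted polynomials and formal series}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
For each $i$, take $L$ disjoint paths with $w_i$ edges, and put an independent copy of $\xi$ on every edge. Let $\xi_{i,l}$ be the product along the $l$-th path. Set $E_{i,0}=1$ and
\[
E_{i,\alpha}=L^{-\alpha/2}\sum_{l_1,\dots,l_\alpha\text{ distinct}}\xi_{i,l_1}\cdots\xi_{i,l_\alpha}.
\]
This sum is multilinear of degree $\alpha w_i$. Define $F_L$ by replacing each $H_\alpha(Z_i)$ in $P$ by $E_{i,\alpha}$.

In a product of such sums, a term has mean zero unless each path in it occurs at least twice. Counting the remaining terms shows that $E_{i,\alpha}$ is bounded in every $L^r$. By symmetry among the paths, each influence is $O(1/L)$.

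Next, for $\alpha\ge1$,
\[
E_{i,1}E_{i,\alpha}=E_{i,\alpha+1}+\alpha\frac{L-\alpha+1}LE_{i,\alpha-1}
+\frac{\alpha}{L^{(\alpha+1)/2}}\sum_{\text{distinct}}(\xi_{i,l_1}^2-1)\xi_{i,l_2}\cdots\xi_{i,l_\alpha}.
\]
The last term has second moment $O(1/L)$. Comparing with the recursion $xH_\alpha=H_{\alpha+1}+\alpha H_{\alpha-1}$, we get $E_{i,\alpha}-H_\alpha(E_{i,1})\to0$ in probability, by induction. The central limit theorem gives $(E_{i,1})_i\to(Z_i)_i$ in law. Thus $F_L\to P$ in law, and the moments converge by uniform integrability.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilt}]
For a polynomial $g$, the identity $\E[e^{aX}g(X)]=e^{a^2/2}\E g(X+a)$ holds as a power series in $a$. With $a=t^m/\varepsilon$, it gives
\[
\Lambda[t^mX/\varepsilon+A(t,\varepsilon X,Z)]=\frac{t^{2m}}{2\varepsilon^2}+\Lambda[A(t,t^m+\varepsilon X,Z)].
\]
Each coefficient of the last series is a polynomial in $\varepsilon$.
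\end{proof}

\section{Proof of Theorem~\ref{thm:cubic}}\label{S:cubic}

For $c\in\R^M$ with $\|c\|_\infty\le M^{-2}$, define $S=S(c)$ by
\[
(Sz)_1=\sum_{j=1}^Mc_jz_j,\qquad (Sz)_{i+1}=z_i\quad(1\le i<M).
\]
Then $\|S\|\le1+|c|\le1+1/M$, and
\[
D(t):=\det(I-tS)=1-\sum_{j=1}^Mc_jt^j.
\]
Put $R=|SZ|^2$ and $P=F/\varepsilon=\langle Z,SZ\rangle+X(1/\varepsilon-\varepsilon R/2)$.

\textbf{(i)} We begin with an exact formula for the moments of $P$. Integrating over $X$ gives, as formal series,
\[
\E e^{tP}=e^{t^2/(2\varepsilon^2)}\sum_{m\ge0}\frac{(\varepsilon^2t^2/8)^m}{m!}\,
\E\big[R^{2m}e^{t\langle Z,SZ\rangle-t^2R/2}\big].
\]
Each expectation on the right is an analytic function of $t$ near zero. We have
\[
-\tfrac12|z|^2+t\langle z,Sz\rangle-\tfrac12t^2|Sz|^2=-\tfrac12|(I-tS)z|^2.
\]
Changing variables to $(I-tS)z$ shows that this expectation equals $\rho_m(t)/D(t)$, where
\[
\rho_m(t)=\E\big[(Z^\top B(t)Z)^{2m}\big],\qquad B(t)=(I-tS^\top)^{-1}S^\top S(I-tS)^{-1}.
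\]
Therefore,
\begin{equation}\label{eq:series}
\E e^{tP}=e^{t^2/(2\varepsilon^2)}\,\frac{1+\sum_{j\ge1}e_j(c)t^j}{D(t)},\qquad
e_j(c)=\sum_{1\le m\le j/2}\frac{(\varepsilon^2/8)^m}{m!}[t^{j-2m}]\rho_m .
\end{equation}
Each $e_j$ is a polynomial in $c$.

\textbf{(ii)} Next, we bound $e_j$ for $j\le M$. For complex $t$ with $|t|\le1-2/M$, we have $\|tS\|\le1-1/M$, so $\|B(t)\|\le4M^2$. If $2m\le M$, then
\[
\E|Z|^{4m}=M(M+2)\cdots(M+4m-2)\le(3M)^{2m}.
\]
Thus $|\rho_m(t)|\le(12M^3)^{2m}$ on this disk. Since $M\ge4$, we have $(1-2/M)^{-M}\le16$. Cauchy's estimate and $e^x-1\le2x$ on $[0,1]$ then give
\[
|e_j(c)|\le16\sum_{m\ge1}\frac{(18\varepsilon^2M^6)^m}{m!}\le576\,\varepsilon^2M^6\le\frac1{2M^2}.
\]

\textbf{(iii)} Now, we choose $c$. Put $\theta=1/(2M^2)$. By (ii), the continuous map
\[
c\longmapsto\big(\theta\mathbf 1_{\{j=M\}}-e_j(c)\big)_{1\le j\le M}
\]
sends the cube $\|c\|_\infty\le M^{-2}$ into itself. By Brouwer's theorem, it has a fixed point. At this point, the numerator in \eqref{eq:series} is $D(t)+\theta t^M+O(t^{M+1})$. Replacing $t$ by $\varepsilon t$, we obtain
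\[
\E e^{tF}=e^{t^2/2}\big(1+\theta\varepsilon^Mt^M+O(t^{M+1})\big).
\]
Hence $\E F^j=\E N^j$ for $j\le k$, and
\begin{equation}\label{eq:gap}
\E F^M-\E N^M=\theta\varepsilon^MM!\ge\frac1{2M^2}(40eM^3)^{-M}.
\end{equation}

\textbf{(iv)} It remains to convert \eqref{eq:gap} into a distance. Put $\delta=\dk(F,N)>0$ and $A=(2M)^{3/2}$. By Lemma~\ref{lem:B}, $\|F\|_{2M}$ and $\|N\|_{2M}$ are at most $A$. The two distribution functions therefore differ at $x$ by at most $\min\{\delta,(A/|x|)^{2M}\}$. Integrating against $M|x|^{M-1}$ gives, for every $T>0$,
\[
|\E F^M-\E N^M|\le2\delta T^M+2A^{2M}T^{-M}.
\]
With $T^M=A^M\delta^{-1/2}$, the right side is $4A^M\sqrt\delta$. By \eqref{eq:gap},
\[
\delta\ge\frac1{64M^4}\big(308\,M^{9/2}\big)^{-2M}\ge k^{-Ck}.\qquad\square
\]

\section{The exponential moment theorem}\label{S:upper}

In the three lemmas below, $F$ is a polynomial of degree at most $d$ on $(\R^n,\gamma_n)$ with
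\begin{equation}\label{eq:standing}
\var(F)\ge\tfrac12,\qquad \|F\|_k\le2\sqrt k .
\end{equation}
The constants $c,C,K$ depend only on $d$, and $k\ge4$ is larger than a constant depending only on $d$. Let $Z'$ and $W$ be independent with law $\gamma_n$, and put $Z=(Z'+W)/\sqrt2$.

\subsection{Bounds on the derivatives}

\begin{lemma}\label{lem:deriv}
There are $K\ge1$ and a set $G\subseteq\R^n$ with $\gamma_n(G)\ge1-e^{-k}$ such that $\||\nabla F|\|_4\le K$ and
\[
|\nabla F(z+h)|\le K,\qquad \|\nabla^2F(z+h)\|_{\mathrm{op}}\le\frac K{\sqrt k},\qquad
\Big|\frac{\partial^2}{\partial y^2}F(z+yu)\Big|\le\frac K{\sqrt k}
\]
for all $z\in G$, all real $h$ with $|h|\le\sqrt k$, all real unit vectors $u$, and all complex $y$ with $|y|\le\sqrt k$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:deriv}]
Let $F_j$ be the component of $F$ in $\mathcal H_j$, and put $F^\sharp=\sum_j2^{j/2}F_j$. The Ornstein--Uhlenbeck operator $T_\rho$, $0\le\rho\le1$, multiplies $\mathcal H_j$ by $\rho^j$ and contracts $L^k$. By Lagrange interpolation, $F^\sharp$ is a linear combination of the $T_{i/d}F$, $0\le i\le d$, with coefficients depending only on $d$. Hence $\|F^\sharp\|_k\le C\sqrt k$.

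Mehler's formula and a Gaussian shift give
\[
F(z+h)=\E F^\sharp\Big(\frac{z+h+W}{\sqrt2}\Big)
=\E\Big[F^\sharp\Big(\frac{z+W}{\sqrt2}\Big)e^{\langle h,W\rangle-|h|^2/2}\Big].
\]
For $|h|\le\sqrt k$, the exponential has $L^{k/(k-1)}$ norm $\exp\{|h|^2/(2k-2)\}\le e$. By H\"older's inequality, the function $F^*(z)=\sup_{|h|\le\sqrt k}|F(z+h)|$ satisfies
\[
F^*(z)^k\le e^k\,\E\big|F^\sharp\big((z+W)/\sqrt2\big)\big|^k.
\]
Integrating over $z$ yields $\|F^*\|_k\le C\sqrt k$. Let $G=\{F^*\le eC\sqrt k\}$. Markov's inequality gives $\gamma_n(G)\ge1-e^{-k}$.

Finally, restrict $v\mapsto F(z+\sqrt k\,v)$ to a subspace of dimension at most three containing $h$ and the directions of differentiation. All norms on polynomials of degree at most $d$ in three variables are equivalent. The first derivatives in the statement are therefore at most $CF^*(z)/\sqrt k$, and the second derivatives at most $CF^*(z)/k$. This proves all the bounds.
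\end{proof}

\subsection{A direction of increase}

Put $\psi=\langle\nabla F(Z),\nabla F(Z')\rangle$ and $b=2^{-d}$.

\begin{lemma}\label{lem:psi}
We have $\P(\psi<b/4)\le Ce^{-ck}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:psi}]
Since $Z$ and $Z'$ have correlation $2^{-1/2}$,
\[
\E\psi=\sum_{j=1}^dj\,2^{-(j-1)/2}\|F_j\|_2^2\ge b.
\]
Also $\|\psi\|_2\le K^2$ by Lemma~\ref{lem:deriv}. From $b\le b/2+\|\psi\|_2\P(\psi\ge b/2)^{1/2}$, we get $\P(\psi\ge b/2)\ge b^2/(4K^4)$. For large $k$, the set
\[
A=\{\psi\ge b/2,\ Z\in G,\ Z'\in G\}
\]
of points $(Z',W)\in\R^{2n}$ thus has measure at least $b^2/(8K^4)$.

Moving $(Z',W)$ by a distance $r$ moves each of $Z$ and $Z'$ by at most $r$. If we start in $A$ and $r\le\sqrt k$, Lemma~\ref{lem:deriv} shows that $\psi$ changes by at most $2K^2r/\sqrt k$. The set $\{\psi<b/4\}$ is therefore at distance at least $b\sqrt k/(8K^2)$ from $A$. Lemma~\ref{lem:B} concludes the proof.
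\end{proof}

\subsection{Decay of the Fourier transform}

\begin{lemma}\label{lem:fourier}
There is a measure $\mu$, bounded above by the law of $F$, such that $\mu(\R)\ge1-Ce^{-ck}$ and
\[
|\widehat\mu(t)|\le Ce^{-ck}/|t|\qquad\text{for }|t|\ge\sqrt k/2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
\textbf{(i)} We first reduce to one variable. Let $u=\nabla F(Z')/|\nabla F(Z')|$, or a fixed unit vector if the gradient vanishes. Write $W=xu+W_\perp$ with $W_\perp\perp u$. Then $x$ is standard normal and independent of $(Z',W_\perp)$. We have $F(Z)=P(x)$, where
\[
P(y)=F\big((Z'+W_\perp+yu)/\sqrt2\big).
\]
Put $\beta=b/(12K)$ and $\ell=\beta\sqrt k/(3K)$. The event
\[
\mathcal E=\{\operatorname{Re}P'(y)\ge\beta\ \text{for all complex }y\text{ with }|y|\le2\ell\}
\]
depends only on $(Z',W_\perp)$.

Suppose that $\psi\ge b/4$, that $Z,Z'\in G$, and that $|x|\le\ell$. Then
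\[
P'(x)=\frac{\psi}{\sqrt2\,|\nabla F(Z')|}\ge2\beta.
\]
Moreover, $P(y)=F(Z+(y-x)u/\sqrt2)$, so Lemma~\ref{lem:deriv} gives $|P''(y)|\le K/\sqrt k$ for complex $|y|\le2\ell$. It follows that $|P'(y)-P'(x)|\le3\ell K/\sqrt k=\beta$ on this disk, and $\mathcal E$ holds. By Lemmas~\ref{lem:deriv} and~\ref{lem:psi}, the measure
\[
\mu(\cdot)=\P\big(F(Z)\in\cdot\,,\ \mathcal E,\ |x|\le\ell\big)
\]
has mass at least $1-Ce^{-ck}$.

\textbf{(ii)} Next, fix $(Z',W_\perp)$ in $\mathcal E$ and $t\ge\sqrt k/2$, so that $t\beta\ge\ell$. For $|a|\le\ell$ and $0\le v\le\ell$,
\[
\operatorname{Im}P(a+iv)=\int_0^v\operatorname{Re}P'(a+iv')\,dv'\ge\beta v .
\]
Consequently,
\[
\big|e^{itP(a+iv)}\varphi(a+iv)\big|\le\varphi(a)\,e^{v^2/2-t\beta v}\le\varphi(a)\,e^{-t\beta v/2}.
\]
Apply Cauchy's theorem to the rectangle with base $[-\ell,\ell]$ and height $\ell$. The top side and the two vertical sides give
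\[
\Big|\int_{-\ell}^\ell e^{itP(a)}\varphi(a)\,da\Big|
\le e^{-t\beta\ell/2}+\frac{4\varphi(\ell)}{t\beta}
\le\frac{4e^{-\ell^2/4}}{t\beta\ell}+\frac{4\varphi(\ell)}{t\beta}.
\]
This is at most $Ce^{-ck}/t$. Averaging over $(Z',W_\perp)$ proves the bound for $t>0$, and conjugation gives it for $t<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Any $F\in\mathcal P_d$ is a limit in every $L^r$ of elements of $\mathcal P_d$ depending on finitely many coordinates. Total variation is lower semicontinuous under weak convergence, so it suffices to treat such elements. Write $\Delta=\Delta_k(F)$. By enlarging $C$, we may assume that $k$ is large and $\Delta\le1/10$. Since $\E N^k\le\sqrt{k!}$, we then have $\E F^k\le2\sqrt{k!}$, and \eqref{eq:standing} holds.

For $|t|\le\sqrt k/2$, Taylor's formula, the Cauchy--Schwarz inequality and $k!\ge(k/e)^k$ give
\[
|\E e^{itF}-e^{-t^2/2}|\le\Delta\sum_{j<k}\frac{|t|^j}{\sqrt{j!}}+\frac{3|t|^k}{\sqrt{k!}}
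\le\Delta\sqrt k\,e^{k/8}+3\Big(\frac{\sqrt e}2\Big)^k .
\]
Let $\mu$ be given by Lemma~\ref{lem:fourier}. Then $|\widehat\mu(t)-\E e^{itF}|\le Ce^{-ck}$ for all $t$, and $\widehat\mu$ is square-integrable. Thus $\mu$ has a density $f\in L^2(\R)$. We use the last display for $|t|\le\sqrt k/2$ and Lemma~\ref{lem:fourier} for the other frequencies. Plancherel's identity gives
\[
\|f-\varphi\|_{L^2(\R)}\le Ck^{1/4}\big(e^{-ck}+\Delta\sqrt k\,e^{k/8}\big).
\]
With $T=2e\sqrt k$, both $\P(|F|>T)$ and $\P(|N|>T)$ are at most $e^{-k}$. Therefore,
\[
\dtv(F,N)\le1-\mu(\R)+\sqrt{2T}\,\|f-\varphi\|_{L^2(\R)}+2e^{-k}.
\]
After decreasing $c$, this is at most $C(e^{-ck}+e^k\Delta)$.\hfill$\square$

\section{Prescribed orders}\label{S:pairs}

\subsection{Proof of Proposition~\ref{prop:onto}}

Put $J=J_k$, $\kappa(F)=(\kappa_j(F))_{j\in J}$ and $\Sigma=\kappa(V_\Q^0)$. Cumulants add over independent variables, so $\Sigma$ is closed under addition. It contains $0$.

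\textbf{(i)} Each $\kappa_j$, $j\in J$, takes both signs. For odd $j$, replace $F$ by $-F$. For even $j$, negative values exist by (N), which also forces some $q\in\Q$ to be at least $2$. The product of two normal variables of weights $1$ and $q-1$ has $\kappa_j=(j-1)!>0$. Lemma~\ref{lem:lift} then gives a positive value on $V_\Q^0$.

\textbf{(ii)} The convex cone generated by $\Sigma$ is $\R^J$. Otherwise, some nonzero linear form would be nonnegative on $\Sigma$, so that
\[
\sum_{j\in J}a_j\lambda^j\kappa_j(F)\ge0\qquad\text{for all }\lambda>0,\ F\in V_\Q^0 .
\]
Letting $\lambda\to\infty$ contradicts (i) for the largest $j$ with $a_j\ne0$. In particular, finitely many points of $\Sigma$ generate $\R^J$ as a cone. Rounding the coefficients to integers, we find $r_0<\infty$ such that every point of $\R^J$ is within $r_0$ of $\Sigma$.

\textbf{(iii)} The set $\Sigma$ contains a ball. The tangent vectors of the curves $\lambda\mapsto\kappa(\lambda F)$ span $\R^J$, because a linear form vanishing on all of them vanishes on $\Sigma$. Choose $F_1,\dots,F_{|J|}$ and parameter values at which these vectors are linearly independent. The inverse function theorem, applied to $(\lambda_i)_i\mapsto\sum_i\kappa(\lambda_iF_i)\in\Sigma$, gives a ball $B(x_0,r)\subseteq\Sigma$.

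\textbf{(iv)} By addition, $B(nx_0,nr)\subseteq\Sigma$ for every $n\ge1$. Let $y\in\R^J$ and $n>r_0/r$. By (ii), some $\sigma\in\Sigma$ is within $r_0$ of $y-nx_0$. Then $y-\sigma\in B(nx_0,nr)$, so $y\in\Sigma$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:pairs}}

Put $s=(q-p)/2$, so that $1\le s\le p$. By Lemma~\ref{lem:lift}, to prove (N) it suffices to find, for each even $k\ge4$, a weighted polynomial with orders in $\{p,p+2s\}$ and $\kappa_k<0$. We fix $s$. Steps (i)--(iii) treat $s\le p<2s$, and step (iv) passes from $p$ to $p+s$. Variables with different names are independent and standard normal.

\textbf{(i)} \emph{The case $k\equiv2\pmod4$.} In Example~\ref{ex:neg}, give $X$ weight $p$ and $Z$ weight $s$. The two terms have orders $p$ and $p+2s$.

\textbf{(ii)} \emph{The case $k=4$.} Give $X$ weight $p$ and $U$ weight $2s-p\ge1$. If $p=s$, put $A=1$. If $p>s$, put $A=H_2(V)$, where $V$ has weight $p-s$. Let
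\[
P=X/\varepsilon+Y_0+\varepsilon XY_1,\qquad Y_0=UA,\qquad Y_1=aH_2(U)A .
\]
The three terms have orders $p$, $p$ and $p+2s$. By Lemma~\ref{lem:tilt}, as $\varepsilon\to0$,
\[
\kappa_4(P)\longrightarrow4!\,[t^4]\Lambda[tY_0+t^2Y_1]=\kappa_4(Y_0)+12\,\E[Y_0^2Y_1]+12\,\E Y_1^2 .
\]
If $A=1$, the limit is $24a+24a^2$, which equals $-6$ at $a=-1/2$. If $A=H_2(V)$, then $\E A^2=2$, $\E A^3=8$ and $\E A^4=60$. The limit is then $168+192a+48a^2$, which equals $-24$ at $a=-2$.

\textbf{(iii)} \emph{The case $k\equiv0\pmod4$, $k\ge8$.} Put $m=k/2-1$, an odd integer at least $3$. Give $Z_0$ and the $Z_i$ with odd $i\le m$ weight $p$. Give the $Z_i$ with even $i$, $2\le i<m$, weight $2s$, and give $U$ weight $2s-p$. With $\widetilde Z_i=\varepsilon_iZ_i$, let
\[
P=\frac{Z_0}{\varepsilon_0}+\frac{Z_1}{\varepsilon_1}+\sum_{i=2}^m\widetilde Z_{i-1}\frac{Z_i}{\varepsilon_i}
+\widetilde Z_0\widetilde Z_{m-2}\frac U\eta-\widetilde Z_0\widetilde Z_m\,\eta U .
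\]
The first two terms have order $p$, and all the others have order $p+2s$.

We apply Lemma~\ref{lem:tilt} to $[t^k]\Lambda[tP]$ repeatedly, letting $\varepsilon_0,\varepsilon_1,\dots,\varepsilon_m,\eta$ tend to zero in this order. The first two limits replace $\widetilde Z_0$ and $\widetilde Z_1$ by $t$. Once $\widetilde Z_{i-1}$ has been replaced by $t^{i-1}$, the exponent contains $t^iZ_i/\varepsilon_i$, and the next limit replaces $\widetilde Z_i$ by $t^i$. After these steps, the exponent is
\[
t^mU/\eta-t^{m+2}\,\eta U .
\]
The last limit replaces it by $-t^{2m+2}=-t^k$. Every power used is at most $m<k/2$, so the lemma applies at each step. The iterated limit of $[t^k]\Lambda[tP]$ is $-1$. Hence $\kappa_k(P)<0$ for suitable values of the parameters.

\textbf{(iv)} \emph{From $p$ to $p+s$.} Suppose that $\{p,p+2s\}$ satisfies (N), and fix an even $k\ge4$. By Proposition~\ref{prop:onto}, some $F\in V^0_{\{p,p+2s\}}$ has
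\begin{equation}\label{eq:flat}
\Lambda[tF]=\frac{\sigma^2t^2}2-\frac{t^k}{k!}+O(t^{k+1}),\qquad \sigma^2=\var(F)>0 .
\end{equation}
Give the coordinates of $F$ weight one, $Z$ weight $s$, and $X$ weight $p+s$. Then
\[
P=ZF+X\Big(\lambda-\frac{\sigma^2H_2(Z)}{2\lambda}\Big)
\]
has orders in $\{p+s,p+3s\}$. Conditionally on $Z$, the two summands are independent, and the terms in $t^2Z^2$ of their cumulant series cancel. The conditional cumulant series of $P$ is
\[
\frac{(\lambda^2+\sigma^2)t^2}2+\frac{\sigma^4H_2(Z)^2t^2}{8\lambda^2}-\frac{Z^kt^k}{k!}+O(t^{k+1}),
\]
where the remainder has coefficients that are polynomials in $Z$ and do not depend on $\lambda$. Thus $\kappa_k(P)\to-\E Z^k<0$ as $\lambda\to\infty$. This proves (N) for $\{p+s,p+3s\}$, and by induction for every $p\ge s$.

\textbf{(v)} Finally, for any pair in the statement and any even $k\ge4$, Proposition~\ref{prop:onto} gives $F$ as in \eqref{eq:flat}. The variable $F/\sigma$ has the first $k-1$ moments of $N$ and a nonzero $k$-th cumulant. Since $k$ is arbitrarily large, the theorem follows.\hfill$\square$

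\section{Proof of Corollary~\ref{cor:array}}\label{S:array}

Let $F=F(X,Z)$ be given by Theorem~\ref{thm:cubic}. Since $\E F=0$, we have $\operatorname{tr}S=0$. Put $\bar S=(S+S^\top)/2$ and $\alpha=1-\varepsilon^2\E|SZ|^2/2$. Then
\[
F=\alpha X+\varepsilon\langle Z,\bar SZ\rangle-\tfrac{\varepsilon^2}2X\big(|SZ|^2-\E|SZ|^2\big).
\]
Let $\xi_1,\dots,\xi_m$ and $\eta_1,\dots,\eta_n$ be independent, with laws $\gamma_M$ and $\gamma_1$. Take the array $Y_{ij}=(\sqrt m\,\xi_i,\sqrt n\,\eta_j)$ and the fixed symmetric kernel
\[
h\big((x,y),(x',y)\big)=\alpha y+\varepsilon\langle x,\bar Sx'\rangle-\tfrac{\varepsilon^2}2\,y\,\langle Sx,Sx'\rangle .
\]
Its three terms are its graph projections. They are indexed by the edgeless graphs on one column, on two rows, and on two rows and one column. After normalization, they do not depend on $(m,n)$.

Put $Z=m^{-1/2}\sum_i\xi_i$ and $X=n^{-1/2}\sum_j\eta_j$, which are independent and standard Gaussian. For any symmetric matrix $B$,
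\[
\frac1{m-1}\sum_{i\ne i'}\langle\xi_i,B\xi_{i'}\rangle
=\frac m{m-1}\Big(\langle Z,BZ\rangle-\frac1m\sum_i\langle\xi_i,B\xi_i\rangle\Big).
\]
This differs from $\langle Z,BZ\rangle-\operatorname{tr}B$ by a term tending to zero in every $L^r$. Taking $B=\bar S$ and $B=S^\top S$ shows that the $U$-statistic with kernel $h$ differs from $F(X,Z)$ by such a term. Its law and all its moments therefore converge to those of $F$.\hfill$\square$

\end{document}
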